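\documentclass[10pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\es}{\varnothing}
\newcommand{\iso}[1]{\mathcal{I}_{#1}}
\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hitting times and sharp thresholds for random friends-and-strangers graphs}
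\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that when two independent random graphs grow one edge at a time, their friends-and-strangers graph becomes connected, with high probability, exactly when it loses its last isolated vertex. For random subgraphs of $K_{n,n}$, this is the moment at which the number of components drops to two. We deduce that the threshold lies at $np^2=2\log n-2+o(1)$ for $\G(n,p)$ and at $np^2=4\log(2n)-4+o(1)$ for $\G(K_{n,n},p)$. The first threshold was known up to a constant factor, and the second up to a factor of $n^{o(1)}$. We also determine the limiting probability inside the critical window, and we extend the thresholds to graphs of different densities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
This paper concerns the following construction of Defant and Kravitz \cite{DK}.

\begin{definition}
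Let $X$ and $Y$ be graphs of the same order. An \emph{arrangement} is a bijection $\sigma:V(X)\to V(Y)$. If $xz\in E(X)$ and $\sigma(x)\sigma(z)\in E(Y)$, then passing from $\sigma$ to $\sigma\circ(x\ z)$ is a \emph{friendly swap}. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the arrangements as its vertices and the friendly swaps as its edges.
\end{definition}

\noindent
We call the vertices of $X$ \emph{positions}, the vertices of $Y$ \emph{people}, and adjacent people \emph{friends}. A move lets two friends on neighboring positions trade places. When $Y$ is a star, this is the sliding puzzle analyzed by Wilson \cite{W}.

Alon, Defant and Kravitz \cite{ADK} asked when $\FS(X,Y)$ is connected for independent $X,Y\sim\G(n,p)$, and showed that the threshold is $n^{-1/2+o(1)}$. Wang and Chen \cite{WC} and Krishnan and Li \cite{KL} extended this to unequal densities and to higher connectivity. The paper \cite{ADK} also treats random subgraphs of $K_{n,n}$, where a parity invariant forces two components and the question is when there are no more.

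Milojevi\'c \cite{M} observed that an isolated vertex of $\FS(X,Y)$, being a packing of $X$ and $Y$, exists for $p\le\eps\sqrt{\log n/n}$ in both models, by a theorem of Bollob\'as, Janson and Scott \cite{BJS}. He proved that $p\ge n^{-1/2}\exp(10(\log n)^{4/5})$ gives two components in the bipartite model. He also suggested that isolated vertices are the main obstruction, and conjectured that both thresholds have order $\sqrt{\log n/n}$ \cite[Conjecture 6.1]{M}. For $\G(n,p)$, this was recently proved by Baldissera, Dias do Couto, Griffiths and Moreira \cite{BCGM} and by Krishnan \cite{Kr}. They showed more generally that for $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ the threshold is $pq=\Theta(\log n/n)$. To our knowledge, the bounds of \cite{M} have remained the best ones in the bipartite model.

We determine both thresholds precisely. Let $K$ be $K_n$ (the \emph{complete case}) or $K_{n,n}$ (the \emph{bipartite case}), and let $N=e(K)$. We say that a pair of spanning subgraphs $X,Y\subseteq K$ is \emph{solvable} if $\FS(X,Y)$ is connected in the complete case, or has exactly two components in the bipartite case. Put
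\[
\lambda=\begin{cases}2\log n-2&\text{if }K=K_n,\\ 4\log(2n)-4&\text{if }K=K_{n,n}.\end{cases}
\]

\begin{theorem}\label{thm:threshold}
Fix $\eps>0$. Let $X\sim\G(K,p)$ and $Y\sim\G(K,q)$ be independent, where $p,q\ge3(\log n)^4/n$. If $npq\le\lambda-\eps$, then with high probability $\FS(X,Y)$ has an isolated vertex, so that $(X,Y)$ is not solvable. If $npq\ge\lambda+\eps$, then with high probability $(X,Y)$ is solvable.
\end{theorem}

\noindent
For $p=q$, the thresholds are therefore $(1+o(1))\sqrt{2\log n/n}$ and $(2+o(1))\sqrt{\log n/n}$. In particular, the bipartite half of Milojevi\'c's conjecture holds.

Theorem~\ref{thm:threshold} comes from a hitting time result. Let $X_0$ and $Y_0$ be independent uniformly random subgraphs of $K$ with $\lceil n(\log n)^4\rceil$ edges each. At every step, add a uniformly random missing edge of $K$ to one of the two graphs, until both equal $K$. The graph that receives the edge is prescribed by an arbitrary deterministic \emph{schedule}; for example, the two graphs may alternate. Denote the resulting process by $(X_t,Y_t)$.

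\begin{theorem}\label{thm:hitting}
For any schedule, with high probability the following holds for all $t$ simultaneously: the pair $(X_t,Y_t)$ is solvable if and only if $\FS(X_t,Y_t)$ has no isolated vertex.
\end{theorem}

\noindent
The transition can be resolved completely. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:window}
In each of the two cases there is $p_c=p_c(n)$, with $np_c^2=\lambda+o(1)$, such that the following holds for every fixed real $x$. If $p=p_c+x\sqrt{p_c/(2N)}$ and $X,Y\sim\G(K,p)$ are independent, then the probability that $(X,Y)$ is solvable tends to $\Phi(x)$.
\end{theorem}

\begin{remark}
Our theorems also give the sharp threshold for packing two random graphs, which \cite{BJS} locates up to a constant factor. They do not cover the very unbalanced range in which one density is below $3(\log n)^4/n$. There, the bounds of \cite{BCGM,Kr} are not improved; see Section~\ref{sec:further}.
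\end{remark}

The proofs build on several earlier ideas. Applying Wilson's theorem to one person and their friends goes back to \cite{ADK}, and the subgraphs of $X$ occupied by such sets of friends are central in \cite{BCGM,Kr}. Moving to a balanced arrangement in the bipartite case is a step from \cite{M}. The comparison of $\binom n2pq$ with $\log n!$ appears as a heuristic in \cite{Kr}. Our second moment computation adapts the edge orbit method of Wu, Xu and Yu \cite{WXY} for correlated random graphs, and we apply Finner's inequality to stars much as Kahn \cite{Ka} applies Shearer's lemma. Two new points make exact results possible. First, a single well placed person is enough to rearrange almost everybody else. Second, an arrangement that admits a swap, but has no such person after any one swap, is much less likely than an isolated one.

Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:strategy} we reduce the three theorems to two propositions, which are proved in Sections~\ref{sec:isolated} and~\ref{sec:nonisolated}. Section~\ref{sec:further} lists open questions.

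\section{Preliminaries}\label{sec:prelim}

\noindent
Logarithms are natural, $n$ is large, and $c$ denotes a positive absolute constant that may change from line to line. We identify a graph with its edge set when convenient. We write $\Gamma_G(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $\Gamma_G[x]=\Gamma_G(x)\cup\{x\}$. Let $V=V(K)$ and $v=|V|$. In the bipartite case, the two parts $V_+,V_-$ of $K$ are its \emph{sides}. In the complete case, we regard $V$ as the only side, opposite to itself. Every side thus has $n$ vertices. Since $\FS(X,Y)\cong\FS(Y,X)$, we may exchange the names of the two graphs.

\subsection{Parity and Wilson's theorem}

Suppose that $X$ and $Y$ are bipartite, with distinguished parts $A_X$ and $A_Y$, and let $a(\sigma)=|\sigma(A_X)\cap A_Y|$. For subgraphs of $K_{n,n}$ we take $A_X=A_Y=V_+$. Two arrangements are in the same \emph{class} if $\sgn(\sigma^{-1}\tau)=(-1)^{a(\sigma)-a(\tau)}$. A friendly swap changes $a$ by one, so it preserves the class \cite{DK}. Exchanging the occupants of two positions in the same part changes the class. Two arrangements that agree outside a set of positions are in the same class exactly when their restrictions to that set are. In the complete case, we put all arrangements in one class. In both cases, a pair is solvable if and only if every class is connected.

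Wilson's theorem \cite{W} implies the following: if $X$ is $3$-connected and $Y$ is a star, then $\FS(X,Y)$ is connected when $X$ is not bipartite, and has exactly two components when $X$ is bipartite. We need an extension of it. Stronger statements were proved by Zhao, You, Lin and Zhang \cite{ZYLZ}, but this one has a short proof.

\begin{lemma}\label{lem:wilson}
Let $X$ be $(k+3)$-connected. Let $Y$ be a connected graph of the same order, with a vertex $w$ adjacent to all but at most $k$ of the other vertices.
\begin{enumerate}[(a)]
\item If $X$ remains non-bipartite after the deletion of any $k$ vertices, then $\FS(X,Y)$ is connected.
\item If $X$ and $Y$ are bipartite, then each class is connected in $\FS(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on $k$, treating all arrangements as one class in (a). If $w$ is adjacent to every other vertex, we apply Wilson's theorem. Otherwise, let $y$ be farthest from $w$, and let $y'$ be a friend of $y$. For every position $x$, the pair $(X-x,Y-y)$ satisfies the hypotheses with $k-1$. Hence the arrangements of a given class with $y$ on $x$ lie in one component. If $xz\in X$, one of these arrangements has $y'$ on $z$, since in (b) we can correct the class using two other positions in one part. A swap then moves $y$ to $z$. As $X$ is connected, the lemma follows.
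\end{proof}

\subsection{Probabilistic tools}

Besides Chernoff's bounds, we use three standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:finner} (Finner \cite{F}.) If $F_1,\dots,F_k\ge0$ are functions of independent random variables, each of which affects at most two of the $F_i$, then $\Eb\prod F_i\le\prod(\Eb F_i^2)^{1/2}$. Applying this to exponentials shows that sums of such indicators satisfy Chernoff's bounds with the exponent halved.
\item\label{T:perm} (Maurey \cite{Ma}.) If a function $F$ of a uniformly random permutation of $V$ changes by $O(1)$ under each transposition, then $\Pb(|F-\Eb F|\ge z)\le2e^{-cz^2/n}$.
\item\label{T:llt} (Local limit theorem.) If $S$ is a sum of independent indicators with variance $s^2\to\infty$, then uniformly in the integer $k$ we have $\Pb(S=k)=(2\pi s^2)^{-1/2}\big(e^{-(k-\Eb S)^2/2s^2}+o(1)\big)$.
\end{enumerate}

\noindent
We also need a first order form of the cluster expansion (compare \cite{KP}).

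\begin{lemma}\label{lem:cluster}
Consider a finite list of nonempty subsets $Q$ of a finite set, with real weights $\omega(Q)$. Suppose that $\sum_{Q\ni u}|\omega(Q)|2^{|Q|}\le\eps\le1/10$ for every point $u$. Let $\Xi$ be the sum of $\prod\omega(Q)$ over all families of pairwise disjoint members of the list. Then $\Xi>0$ and
\[
\log\Xi\le\sum_Q\omega(Q)+O(\eps)\sum_Q|\omega(Q)|2^{|Q|}.
\]
\end{lemma}
\begin{proof}
Let $\Xi(A)$ be the same sum, restricted to members contained in $A$. For $u\in A$,
\[
\frac{\Xi(A)}{\Xi(A-u)}=1+\sum_{u\in Q\subseteq A}\omega(Q)\,\frac{\Xi(A\setminus Q)}{\Xi(A-u)}.
\]
The fraction on the right is a product of $|Q|-1$ reciprocals of ratios like the one on the left, for smaller sets. By induction on $|A|$, all these ratios lie in $[1-\eps,1+\eps]$, and so the fraction on the right is $1+O(\eps2^{|Q|})$. Now delete the points one at a time and use $\log(1+y)\le y$. Each $Q$ occurs in exactly one step.
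\end{proof}

\section{General proof strategy}\label{sec:strategy}

\noindent
From now on, unless stated otherwise, $X$ and $Y$ are independent uniformly random subgraphs of $K$ with $m_1=pN$ and $m_2=qN$ edges. Let $\iso\sigma$ be the event that $\sigma$ is isolated, and let $R_\sigma=\{e\in K:\sigma(e)\in K\}$. Only the edges of $R_\sigma$ can carry a friendly swap from $\sigma$.

\subsection{The first moment}

\begin{lemma}\label{lem:first}
Suppose that $p\le q=o(1)$, and let $R\subseteq R_\sigma$. The probability that no $e\in R$ satisfies both $e\in X$ and $\sigma(e)\in Y$ is a non-increasing function of $|R|$ alone, and equals $\exp(-(1+O(q))pq|R|)$.
\end{lemma}
\begin{proof}
The variable $h=|X\cap R|$ is hypergeometric with mean $p|R|$. Given $X$, the probability is $\prod_{i<h}(1-\frac{m_2}{N-i})=e^{-(1+O(q))qh}$. For the lower bound, use Jensen's inequality. For the upper bound, use that the exponential moments of $h$ are at most those of the corresponding binomial variable.
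\end{proof}

In the bipartite case, there are $\binom na^2n!^2$ arrangements with $a(\sigma)=a$, and they have $|R_\sigma|=a^2+(n-a)^2$. Let $\Omega_0$ consist of those with $a=\lfloor n/2\rfloor$, which minimizes $|R_\sigma|$. Call $\sigma$ \emph{central} if $0.48n\le a(\sigma)\le0.52n$, and \emph{balanced} if $0.28n\le a(\sigma)\le0.72n$. In the complete case, all arrangements belong to $\Omega_0$ and are central and balanced. In both cases $|\Omega_0|\ge c\,v!/\sqrt n$.

Let $\mu=\mu(m_1,m_2)$ be the expected number of isolated arrangements in $\Omega_0$. Suppose that $p,q\ge(\log n)^4/n$ and $npq\le10\log n$, so that $p,q=O((\log n)^{-3})$. We have $|R_\sigma|=n^2/2+O(n)$ on $\Omega_0$, and $\lambda=\frac2n(v\log v-v)$. Hence Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:mu}
\log\mu=\tfrac n2(\lambda-npq)+o(n),
\end{equation}
and its monotonicity statement gives
\begin{equation}\label{eq:total}
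\sum_\sigma\Pb(\iso\sigma)=O(\sqrt n\,\mu),\qquad\sum_{\sigma\text{ not central}}\Pb(\iso\sigma)\le e^{-cn}\mu.
\end{equation}

\subsection{Reduction to the critical regime}

All the remaining work takes place in the regime
\begin{equation}\label{eq:crit}
(\log n)^4/n\le p\le q,\qquad npq=\lambda+o(1).
\end{equation}
Here $q=O((\log n)^{-3})$ and $nq^2\ge\log n$. Moreover, $\log n/(pq)$ is $(1+o(1))n/2$ in the complete case and $(1+o(1))n/4$ in the bipartite case.

\begin{proposition}\label{prop:exist}
If \eqref{eq:crit} holds and $\mu\to\infty$, then with high probability some arrangement is isolated.
\end{proposition}

\begin{proposition}\label{prop:structure}
If \eqref{eq:crit} holds and $\mu\le n^{0.1}$, then with high probability
\begin{enumerate}[(i)]
\item the non-isolated arrangements of each class lie in a single component, and
\item no two isolated arrangements differ by a transposition.
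\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hitting} from Propositions~\ref{prop:exist} and~\ref{prop:structure}]
Along the process, $\mu$ does not increase, and $npq$ grows from $o(1)$ in steps of size $O(1/n)$. While $npq\le10\log n$, one step decreases $\mu$ by a factor of at most $2$, since a new edge destroys a given isolated arrangement with probability $O(\max(p,q))$. Let $t_0$ be the first time at which $\mu\le n^{0.1}$. By \eqref{eq:mu}, at this time $\mu\ge n^{0.1}/2$ and \eqref{eq:crit} holds, possibly after exchanging $X$ and $Y$. Assume the conclusions of both propositions at time $t_0$.

At every time $t\le t_0$ there is an isolated arrangement. Now let $t\ge t_0$, and let $\sigma$ be non-isolated at time $t$. By (ii), either $\sigma$ or its neighbor was already non-isolated at time $t_0$. By (i), all non-isolated arrangements of a class therefore lie in one component at time $t$. So the pair is solvable as soon as no isolated arrangement remains. The converse is trivial.
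\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
With high probability, the edge counts of $X$ and $Y$ are within a factor $1+o(1/\log n)$ of their means, and exceed $n(\log n)^4$. Condition on these counts, and choose a schedule passing through them at some time $t$. If the original densities satisfy $npq\le\lambda-\eps$, then $t<t_0$, so with high probability there is an isolated arrangement. If they satisfy $npq\ge\lambda+\eps$, then at some earlier time the densities of the process satisfy $npq=\lambda+\eps/2+o(1)$. By \eqref{eq:mu} and \eqref{eq:total}, with high probability no arrangement is isolated from that time on, and Theorem~\ref{thm:hitting} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $m_c$ be the least $m\ge n(\log n)^4$ with $\mu(m,m)\le n^{0.1}$, and let $p_c=m_c/N$. As above, $\log\mu(m_c,m_c)=O(\log n)$ and $np_c^2=\lambda+o(1)$. Consider edge counts $m_1=m_c+i$ and $m_2=m_c+j$, with $i,j=O(\sqrt{m_c})$, and fix $\sigma\in\Omega_0$. Adding an edge to $X$ multiplies $\mu$ by
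\[
1-\frac{\Eb\big[\,|Y\cap\sigma(R_\sigma)|\ \big|\ \iso\sigma\big]}{N-m_1}=1-(1+o(1))\frac{p_c|R_\sigma|}{N}.
\]
Here we used Chernoff's bound and Lemma~\ref{lem:planted} below. The same holds for $Y$, so
\[
\log\mu(m_c+i,m_c+j)=-\frac{p_c|R_\sigma|}{N}\big(i+j+o(\sqrt{m_c})\big)+O(\log n).
\]
Note that $p_c\sqrt{m_c}\ge n^{1/4}$ and $|R_\sigma|\ge N/2$. Fix $\eps>0$. If $i+j\le-\eps\sqrt{m_c}$, then $\mu\to\infty$, and with high probability the pair is not solvable by Proposition~\ref{prop:exist}. If $i+j\ge\eps\sqrt{m_c}$, then $\mu\le1/n$, and with high probability the pair is solvable by \eqref{eq:total} and Theorem~\ref{thm:hitting}. For $X,Y\sim\G(K,p)$, the deviations $i,j$ are $O(\sqrt{m_c})$ in probability, and $(i+j)/\sqrt{2m_c}$ is asymptotically normal with mean $x$ and variance $1$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Isolated arrangements}\label{sec:isolated}

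\noindent
In this section we prove Proposition~\ref{prop:exist} by the second moment method. We assume \eqref{eq:crit} here and in Section~\ref{sec:nonisolated}.

\subsection{The planted measure}

Fix an arrangement $\sigma$. For $s_1,s_2>0$, let $\Pb_\sigma$ be the probability measure on pairs $(X,Y)$ of subgraphs of $K$, of arbitrary sizes, that is supported on $\iso\sigma$ and is proportional to $s_1^{e(X)}s_2^{e(Y)}$ there. A pair is described by $2N$ indicator variables. Let $M_\sigma$ be the matching on these variables that pairs ``$e\in X$'' with ``$\sigma(e)\in Y$'' for each $e\in R_\sigma$. Under $\Pb_\sigma$, the matched pairs and the unmatched variables are mutually independent. The probability that $e\in X$ is $s_1/(1+s_1+s_2)$ for $e\in R_\sigma$, and $s_1/(1+s_1)$ otherwise. The formulas for $Y$ are symmetric.

We choose $s_1,s_2$, depending only on $\varrho=|R_\sigma|/N$, so that the expected edge counts are $m_1$ and $m_2$. The first condition reads
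\[
s_1=p\Big(\frac{\varrho}{1+s_1+s_2}+\frac{1-\varrho}{1+s_1}\Big)^{-1},
\]
and the second is symmetric. Brouwer's theorem gives a solution in $[p,2p]\times[q,2q]$, and it satisfies $s_1=(1+O(q))p$ and $s_2=(1+O(q))q$. In particular, under $\Pb_\sigma$ the edges of $X$ are independent with probabilities $(1+o(1))p$, and likewise for $Y$.

Let $\cE$ be the event that $e(X)=m_1$ and $e(Y)=m_2$. Then $\Pb(\,\cdot\mid\iso\sigma)=\Pb_\sigma(\,\cdot\mid\cE)$.

\begin{lemma}\label{lem:planted}
We have $\Pb_\sigma(\cE)=(1+o(1))/(2\pi\sqrt{m_1m_2})$. Consequently, $\Pb(F\mid\iso\sigma)\le n^2\,\Pb_\sigma(F)$ for every event $F$.
\end{lemma}
\begin{proof}
By \ref{T:llt}, $\Pb_\sigma(e(Y)=m_2)=(1+o(1))/\sqrt{2\pi m_2}$. Let $y=|Y\cap\sigma(R_\sigma)|$. Given $Y$, the variable $e(X)$ is binomial with parameters $N-y$ and $s_1/(1+s_1)$. Outside an event of probability $e^{-c(\log n)^2}$, the variable $y$ is within $\sqrt{m_2}\log n$ of its mean. In that case, the conditional mean of $e(X)$ is $m_1+O(p\sqrt{m_2}\log n)=m_1+o(\sqrt{m_1})$, and we apply \ref{T:llt} again.
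\end{proof}

\subsection{Pairs of isolated arrangements}

Set $\delta=10^{-3}$. We first treat arrangements that are close to each other.

\begin{lemma}\label{lem:close}
If $\sigma$ is central and $\tau$ differs from $\sigma$ in exactly $j\le\delta n$ positions, then $\Pb(\iso\tau\mid\iso\sigma)\le n^{-1.8j}$.
\end{lemma}
\begin{proof}
Consider the edges $e=xz\in R_\tau$ with $\tau(x)\ne\sigma(x)$ and $\tau(z)=\sigma(z)$. For each $x$, there are at least $n-j$ choices of $z$ in the complete case and at least $0.48n-j$ in the bipartite case. So there are at least $1.9j\log n/(pq)$ such edges. For each of them, $e'=\sigma^{-1}\tau(e)$ differs from $e$. Let $h$ count those with $e\in X$ and $e'\notin X$.

Each edge of $X$ affects at most two terms of $h$. By \ref{T:finner}, $\Pb_\sigma(h<1.85j\log n/q)\le e^{-cjnp}$. Given $X$ and $\iso\sigma$, the graph $Y$ is a uniformly random $m_2$-subset of $K\setminus\sigma(X)$. For $\tau$ to be isolated, $Y$ must avoid $h$ specified elements of this set, which has probability at most $(1-q)^h$. By Lemma~\ref{lem:planted}, $\Pb(\iso\tau\mid\iso\sigma)\le n^{-1.85j}+n^2e^{-cjnp}\le n^{-1.8j}$.
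\end{proof}

For other pairs, we pass to the product measure $\Pb_0$ under which $X\sim\G(K,p)$ and $Y\sim\G(K,q)$. Let $L_\sigma=d\Pb_\sigma/d\Pb_0$.

\begin{lemma}\label{lem:transfer}
For $\sigma,\tau\in\Omega_0$, we have $\Pb(\iso\sigma\cap\iso\tau)\le(1+o(1))\,\Pb(\iso\sigma)^2\,\Eb_0[L_\sigma L_\tau]$.
\end{lemma}
\begin{proof}
Let $\Pb_{\sigma\tau}$ be the probability measure proportional to $L_\sigma L_\tau\Pb_0$. On $\cE$, the function $L_\sigma$ is a constant multiple of the indicator of $\iso\sigma$, with the same constant for all $\sigma\in\Omega_0$. Hence
\[
\frac{\Pb(\iso\sigma\cap\iso\tau)}{\Pb(\iso\sigma)^2}=\Eb_0[L_\sigma L_\tau]\,\frac{\Pb_{\sigma\tau}(\cE)\,\Pb_0(\cE)}{\Pb_\sigma(\cE)^2}.
\]
By \ref{T:llt} and Lemma~\ref{lem:planted}, it suffices to show that $\Pb_{\sigma\tau}(\cE)\le(1+o(1))/(2\pi\sqrt{m_1m_2})$. Under $\Pb_{\sigma\tau}$ and given $Y$, the variable $e(X)$ is binomial, with between $N-2e(Y)$ and $N$ trials and success probability $(1+o(1))p$. Therefore $\Pb_{\sigma\tau}(e(X)=m_1\mid e(Y)=m_2)\le(1+o(1))/\sqrt{2\pi m_1}$ and $\Pb_{\sigma\tau}(e(X)>2m_1)\le e^{-cm_1}$. Conditioning on $X$ instead, the symmetric argument gives $\Pb_{\sigma\tau}(e(Y)=m_2)\le e^{-cm_1}+(1+o(1))/\sqrt{2\pi m_2}$.
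\end{proof}

For each of the $2N$ variables $u$, let $\xi_u$ be its normalization to mean $0$ and variance $1$ under $\Pb_0$. For $\sigma\in\Omega_0$, let $\gamma^\sigma_u=\Eb_\sigma\xi_u$, and let $\rho$ be the covariance of $\xi_u$ and $\xi_{u'}$ under $\Pb_\sigma$ for $uu'\in M_\sigma$. Matched indicators are never both $1$, so $\rho^2=(1+O(q))pq$.

In the complete case, all the $\gamma_u^\sigma$ vanish. In the bipartite case, let $\chi=\pm1$ on $V_\pm$. The $X$-variables have $\gamma^\sigma_u$ equal to one value on $R_\sigma$ and to another value off it. These values differ by $O(q\sqrt p)$, the $\gamma_u^\sigma$ sum to zero, and $|R_\sigma|=N/2+O(1)$. The $Y$-variables behave symmetrically. Thus
\begin{equation}\label{eq:gamma}
\gamma^\sigma_{xz\in X}=\alpha\big(\chi(\sigma x)\chi(\sigma z)+O(n^{-2})\big),\qquad
\gamma^\sigma_{yy'\in Y}=\beta\big(\chi(\sigma^{-1}y)\chi(\sigma^{-1}y')+O(n^{-2})\big),
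\end{equation}
where $\alpha=O(q\sqrt p)$ and $\beta=O(p\sqrt q)$ do not depend on $\sigma\in\Omega_0$. Define
\[
\Lambda=\sum_u\gamma_u^\sigma\gamma_u^\tau+\rho\sum_{uu'\in M_\sigma}\gamma_u^\tau\gamma_{u'}^\tau+\rho\sum_{uu'\in M_\tau}\gamma_u^\sigma\gamma_{u'}^\sigma .
\]

\begin{lemma}\label{lem:pair}
Let $\sigma,\tau\in\Omega_0$. Suppose that $\sigma^{-1}\tau$ has $f$ fixed points and $g$ cycles of length two, and that $r$ edges of $R_\sigma$ have both ends fixed. Then
\[
\log\Eb_0[L_\sigma L_\tau]\le\Lambda+(1+O(q))pqr+O\big((f+g)(\log n)^2/n\big)+o(1).
\]
\end{lemma}
\begin{proof}
The density of a matched pair is $(1+\gamma^\sigma_u\xi_u)(1+\gamma^\sigma_{u'}\xi_{u'})+\rho\xi_u\xi_{u'}$, and that of an unmatched variable is $1+\gamma_u^\sigma\xi_u$. So
\[
L_\sigma=\sum_{F\subseteq M_\sigma}\rho^{|F|}\prod_{u\in V(F)}\xi_u\prod_{u\notin V(F)}(1+\gamma^\sigma_u\xi_u).
\]
Multiply this by the expansion of $L_\tau$ over $F'\subseteq M_\tau$, and take expectations. A variable $u$ contributes $1$ if it is covered by both $F$ and $F'$, $\gamma^\tau_u$ if it is covered only by $F$, $\gamma_u^\sigma$ if only by $F'$, and $1+\gamma_u^\sigma\gamma_u^\tau$ if by neither. Therefore
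\[
\Eb_0[L_\sigma L_\tau]=\Xi\,\prod_u(1+\gamma_u^\sigma\gamma_u^\tau),
\]
where $\Xi$ is as in Lemma~\ref{lem:cluster} for the following list. Its members $Q$ are the paths with at least one edge and the cycles of the multigraph $M_\sigma\cup M_\tau$; a double edge is a cycle of length two. The weight $\omega(Q)$ is $\rho^{e(Q)}\prod_{u\in Q}(1+\gamma_u^\sigma\gamma_u^\tau)^{-1}$, multiplied, in the case of a path, by the factors $\gamma$ at its two ends.

We have $\gamma_u^\sigma\gamma_{u'}^\tau=O(pq^2)$ for all $u,u'$. A single edge has weight $O(|\rho\alpha\beta|)=O(p^2q^2)$. A path with $\ell\ge2$ edges has weight $O((2|\rho|)^\ell pq^2)$, and a cycle of length $2\ell$ has weight $((1+O(q))pq)^\ell$. As the multigraph has maximum degree two, Lemma~\ref{lem:cluster} applies with $\eps=O(pq)$.

Note that $Np^2q^2=O((\log n)^2)$. Paths with at least two edges thus contribute $O(q(\log n)^2)=o(1)$ to the bound on $\log\Xi$, and cycles of length at least six contribute $O(Np^3q^3)=o(1)$. Single edges contribute the last two sums in $\Lambda$, up to $o(1)$. A cycle of length two corresponds to an edge of $R_\sigma$ fixed by $\sigma^{-1}\tau$, and there are at most $r+g$ of these. A cycle of length four contains an edge of $K$ fixed by $(\sigma^{-1}\tau)^2$, and there are at most $(f+2g)^2+n$ of these. Adding the contributions, and using $\log(1+y)\le y$ on the product over $u$, gives the lemma.
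\end{proof}

\begin{lemma}\label{lem:Lambda}
We always have $\Lambda=o(n)$. If $\sigma,\tau$ are independent and uniform in $\Omega_0$, then $\Eb e^{2\Lambda}\le1+o(1)$.
\end{lemma}
\begin{proof}
The first claim holds because $Npq^2=O(nq\log n)$. For the second, we may assume the bipartite case. Both $K$ and $R_\sigma$ are unions of at most two complete bipartite graphs, so the sums in $\Lambda$ factor after we substitute \eqref{eq:gamma}. Up to $o(1)$, $\Lambda$ becomes a combination, with coefficients $O(pq^2)$, of six products of two sums. Up to exchanging $\sigma$ and $\tau$, each sum has one of the forms
\[
\sum_{x\in T}\chi(\sigma x)\chi(\tau x),\qquad\sum_{y\in T}\chi(\sigma^{-1}y)\chi(\tau^{-1}y),\qquad\sum_{x\in T}\chi(\tau x)\chi(\tau^{-1}\sigma x),
\]
where $T$ depends only on $\sigma$. For fixed $\sigma$, each of these changes by $O(1)$ under a transposition of $\tau$. Each also has mean $O(1)$ when $\tau$ is uniform among all permutations. For the third form, this is because $\tau x$ and $\tau^{-1}y$ are independent and uniform in $V-y$ and $V-x$, given that $\tau x\ne y$.

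Let $\Sigma$ be the largest absolute value of the twelve sums. By \ref{T:perm} and $|\Omega_0|\ge c\,v!/\sqrt n$, we have $\Pb(\Sigma\ge z)=O(\sqrt n\,e^{-cz^2/n})$. Since $|\Lambda|\le O(pq^2)\Sigma^2+o(1)$ and $pq^2=o(1/(n\log n))$, the claim follows by splitting at $\Sigma^2=Cn\log n$ for a large constant $C$.
\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $Z$ count the isolated arrangements in $\Omega_0$. By Chebyshev's inequality, it suffices to prove $\Eb Z^2\le(1+o(1))\mu^2$. We split the pairs $(\sigma,\tau)$ according to the number $f$ of positions where they agree.

\medskip\noindent
\textbf{Case 1:} $f\ge v-\delta n$. By Lemma~\ref{lem:close}, these pairs contribute at most $\mu\sum_{j\ge0}(2n)^jn^{-1.8j}=O(\mu)=o(\mu^2)$.

\medskip\noindent
In the other two cases, Lemma~\ref{lem:transfer} bounds the contribution by $(1+o(1))\mu^2$ times the average of $\Eb_0[L_\sigma L_\tau]$ over uniform $\sigma,\tau\in\Omega_0$, with the pairs outside the case counted as zero.

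\medskip\noindent
\textbf{Case 2:} $\delta n<f<v-\delta n$. Lemmas~\ref{lem:pair} and~\ref{lem:Lambda} give $\Eb_0[L_\sigma L_\tau]\le e^{pqr+o(n)}$. In the complete case, the value $f=xn$ has probability at most $1/f!$, and $r=\binom f2$. Its contribution to the average is at most $\exp(-x(1-x)n\log n+O(n))$, so the total is $o(1)$.

In the bipartite case, $\sigma$ divides the positions into four cells $T_1,\dots,T_4$ of size $n/2+O(1)$, and $R_\sigma$ consists of the pairs between $T_1$ and $T_2$ and those between $T_3$ and $T_4$. Suppose that $\tau$ agrees with $\sigma$ on $f_i=x_i|T_i|$ positions of $T_i$. Then $r=f_1f_2+f_3f_4$, and this profile has probability at most $O(\sqrt n)\prod_i\binom{|T_i|}{f_i}\cdot(2n-f)!/(2n)!$. Write $y=\frac14\sum x_i$, and let $\mathsf h$ be the binary entropy function in natural units. By Stirling's formula and \eqref{eq:crit}, the profile contributes at most $\exp\big(n(-\varphi\log(2n)+\psi+o(1))\big)$, where
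\begin{align*}
\varphi&=\tfrac12(x_1+x_2)-x_1x_2+\tfrac12(x_3+x_4)-x_3x_4,\\
\psi&=\tfrac12\textstyle\sum_i\mathsf h(x_i)+2(1-y)\log(1-y)+2y-x_1x_2-x_3x_4.
\end{align*}
Consider the compact subset of $[0,1]^4$ where $\delta/3\le y\le1-\delta/3$. On it, $\varphi\ge0$, with equality only at $(1,1,0,0)$ and $(0,0,1,1)$, and at these two points $\psi=-\log2$. As $\psi$ is continuous, each of the $O(n^4)$ profiles contributes at most $e^{-n/2}$ for large $n$. The total is again $o(1)$.

\medskip\noindent
\textbf{Case 3:} $f\le\delta n$. We use Lemma~\ref{lem:pair}, the bound $r\le f^2/2$, and the Cauchy--Schwarz inequality. By Lemma~\ref{lem:Lambda}, it remains to show that
\[
\Eb\Big[\mathbf 1_{f\le\delta n}\exp\Big(\frac{5f^2\log n}{n}+O\Big(\frac{(f+g)(\log n)^2}{n}\Big)\Big)\Big]\le1+o(1).
\]
Let $i=\max(f,g)$. If $i\le\log n$, the exponent is $o(1)$. Otherwise, it is at most $\frac15i\log i$, since $f\log n/n\le2\delta\log f$ for $3\le f\le\delta n$. A uniform permutation has at least $i$ fixed points with probability at most $1/i!$, and the same holds for cycles of length two. Hence the terms with $i>\log n$ total at most $O(\sqrt n)\sum_{i>\log n}i^{i/5}/i!=o(1)$.
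\end{proof}

\section{Non-isolated arrangements}\label{sec:nonisolated}

\noindent
We now prove Proposition~\ref{prop:structure}, using the following notion.

\begin{definition}
A set $C$ of positions is a \emph{core} if
\begin{enumerate}[label=(C\arabic*)]
\item $X[C]$ is $20$-connected and, in the complete case, remains non-bipartite after the deletion of any $20$ vertices;
\item at most $nq/100$ positions have fewer than $20$ neighbors in $C$.
\end{enumerate}
An arrangement $\sigma$ is \emph{fluid} if $w\in\sigma(C)\subseteq\Gamma_Y[w]$ for some core $C$ and some person $w$. It is \emph{stuck} if it is not isolated, but has no fluid neighbor in $\FS(X,Y)$.
\end{definition}

\noindent
A core remains a core when we add a position with at least $20$ neighbors in it. We will show that the fluid arrangements of each class lie in one component, and that balanced arrangements are not stuck.

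\subsection{Typical graphs}

We claim that, with high probability, every nonempty set $A$ of at most $10\log n/p$ positions contained in one side satisfies
\begin{equation}\label{eq:expand}
|\Gamma_X(A)|=(1+o(1))\,n\,(1-e^{-p|A|}).
\end{equation}
Indeed, in $\G(K,p)$ the left side is binomial, and its mean is asymptotic to the right side. A relative deviation of $(\log n)^{-1/2}$ has probability at most $2\exp(-c\min(|A|(\log n)^3,n/\log n))$. This survives the union bound over $A$, and also the factor $O(n)$ lost by conditioning on the number of edges.

Applying \eqref{eq:expand} to sets of size one and two shows that all degrees are $(1+o(1))np$, and that any two positions have $o(np)$ common neighbors. We call $Y$ \emph{typical} if it satisfies the analogue of \eqref{eq:expand} with $q$ in place of $p$. This also holds with high probability.

For $\kappa\in\{1.1,\,1.9\}$, call a set $U$ of positions \emph{$\kappa$-large} if $|U|\le n$ and $U$ has at least $\kappa\log n/(pq)$ elements in each side. Let $u_x\ge n/4$ be the number of elements of $U$ in the side opposite to $x$. We define the set $I(U)$ of \emph{irregular} positions as follows. Start with $I=\es$ and, for as long as possible, add to $I$ a position $x\notin I$ with fewer than $0.999pu_x$ neighbors in $U\setminus I$.

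\begin{lemma}\label{lem:irregular}
Suppose that the edges of $X$ are independent, with probabilities $(1+o(1))p$. If $U$ is $\kappa$-large and $1\le j\le n/\log n$, then $|I(U)|\ge j$ with probability at most $e^{-cjnp}$.
\end{lemma}
\begin{proof}
The first $j$ positions added form a set $J$ that sends fewer than $0.999p\sum_{x\in J}u_x$ edges to $U\setminus J$. For a fixed $J$, the expected number of such edges is $(1+o(1))p\sum_{x\in J}u_x$. Apply Chernoff's bound and sum over the at most $(2n)^j$ sets $J$.
\end{proof}

\noindent
We call $X$ \emph{typical} if it satisfies \eqref{eq:expand} and $|I(U)|\le nq/200$ for all $1.1$-large sets $U$. There are at most $4^n$ sets $U$, and $nq\cdot np\ge n\log n$. So Lemma~\ref{lem:irregular} shows that $X$ is typical with high probability.

\subsection{Finding a core}

Set $\eta=10^{-4}$.

\begin{lemma}\label{lem:core}
Fix a typical $X$, a $\kappa$-large set $U$ and a position $x$, and write $I=I(U)$. Let $S$ contain each element of $W=U\setminus(I\cup\Gamma_X[x])$ independently with probability $0.99q$. Let $D$ be the set of positions outside $I\cup\{x\}$ with at most $\eta\log n$ neighbors in $S$.
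\begin{enumerate}[(a)]
\item Each position lies in $D$ with probability at most $n^{-0.98\kappa}$.
\item With probability at least $1-n^{-11}$, we have $|D|\le400$ and $|S|\le q|U|$, and $S\setminus D$ is a core.
\end{enumerate}
\end{lemma}
\begin{proof}
Every position outside $I\cup\{x\}$ has at least $(0.999\kappa-o(1))\log n/q$ neighbors in $W$. Call a set $A$ \emph{small} if it avoids $I\cup\{x\}$, lies in one side, and has size at most $\eta/p$. For small $A$, \eqref{eq:expand} gives
\[
\sum_{z\in A}|\Gamma_X(z)\cap W|-|\Gamma_X(A)\cap W|\le\sum_{z\in A}|\Gamma_X(z)|-|\Gamma_X(A)|\le(\eta/2+o(1))np|A|.
\]
Since $np\le(4+o(1))\log n/q$, it follows that $|\Gamma_X(A)\cap W|\ge0.998\kappa|A|\log n/q$. So $|\Gamma_X(A)\cap S|$ is binomial with mean $\nu\ge0.988\kappa|A|\log n$, and
\[
\Pb\big(|\Gamma_X(A)\cap S|\le\eta|A|\log n\big)\le\exp\big(7\eta|A|\log n-(1-e^{-7})\nu\big)\le n^{-0.98\kappa|A|}.
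\]
The case $|A|=1$ is (a). Since $0.98\kappa\ge1.078$, a union bound shows that with probability $1-O(n^{-15})$,
\begin{equation}\label{eq:small}
|\Gamma_X(A)\cap S|>\eta|A|\log n\quad\text{for every small $A$ with }|A|\ge200.
\end{equation}

Next, let $b=\lceil\eta^3nq\rceil$. We claim that with probability at least $1-e^{-b/2}$,
\begin{equation}\label{eq:big}
\text{any two disjoint $b$-subsets of $S$ lying in opposite sides are joined by an edge.}
\end{equation}
If this fails, take a subset $A$ of the first set with $|A|=\lceil40/p\rceil$. By \eqref{eq:expand}, the second set lies among the at most $2e^{-40}n$ positions of the opposite side that are not in $\Gamma_X(A)$. So the failure probability is at most
\[
\binom{2n}{|A|}q^{|A|}\binom{\lfloor2e^{-40}n\rfloor}{b}q^b\le e^{O(\log\log n)/p}\,e^{-b}\le e^{-b/2},
\]
because $b\ge c\log n/p$. Finally, $|S|\le q|U|$ with probability at least $1-e^{-cnq}$.

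Assume that all three events hold, and let $C=S\setminus D$. By \eqref{eq:small}, $D$ has fewer than $200$ elements in each side. Hence every position outside $I\cup D\cup\{x\}$, including every position of $C$, has more than $\eta\log n-400$ neighbors in $C$. This proves (C2).

For (C1), let $T\subseteq C$ have size at most $20$, and let $Q$ be a component of $X[C\setminus T]$. Let $Q_1$ be its largest intersection with a side, so that $|Q_1|\ge200$. Choose $A\subseteq Q_1$ of size $\min(|Q_1|,\lfloor\eta/p\rfloor)$. Since $\Gamma_X(A)\cap S\subseteq Q\cup T\cup D$, \eqref{eq:small} shows that $Q$ has at least $\eta|A|\log n-420>|A|$ vertices in the side opposite to $A$. By the choice of $Q_1$, this forces $|A|=\lfloor\eta/p\rfloor$. Thus $Q$ has at least $\eta\lfloor\eta/p\rfloor\log n-420\ge5b$ vertices in every side. Now \eqref{eq:big} shows that there is only one component. In the complete case, it also shows that this component has no independent set of size $2b$, so it is not bipartite.
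\end{proof}

\subsection{Connecting the fluid arrangements}

\begin{lemma}\label{lem:fluid}
If $X$ and $Y$ are typical, then any two fluid arrangements of the same class lie in the same component of $\FS(X,Y)$.
\end{lemma}
\begin{proof}
We begin with a property of $Y$. Let $T$ be a set of at most $n/10$ people, such that everybody outside $T$ has at least $nq/2$ friends outside $T$. Then $Y-T$ has diameter at most $5$. Indeed, $\lceil10/q\rceil\le nq/2$, and any $\lceil10/q\rceil$ people in one side have at least $0.99n$ friends in total. So each person in $Y-T$ is within distance two of more than half of their own side. People in the same side are therefore within distance four, and all others within distance five. By the degree and codegree estimates, this applies whenever $|T|\le nq/100$. It also applies whenever $T$ contains a person $w$ and has at most $nq/100$ elements outside $\Gamma_Y[w]$.

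Fix a class, a core $C$, and an injection $\phi:C\to V$ with $w\in\phi(C)\subseteq\Gamma_Y[w]$. Let $\mathcal A$ be the set of arrangements in this class that extend $\phi$. Our main task is to show that $\mathcal A$ lies in one component. Call $P\subseteq V\setminus C$ \emph{free} if any two members of $\mathcal A$ that agree outside $P$ lie in the same component. Let $B$ be the set of positions with fewer than $20$ neighbors in $C$, and let $P_0=V\setminus(C\cup B)$. Note that $|C|,|B|=o(n)$.

\medskip\noindent
\textbf{Step 1: $P_0$ is free.} First let $P\subseteq P_0$ have at most four elements, and let $\sigma\in\mathcal A$. Join each person in $\sigma(P)$ to $w$ by a path of length at most five in $Y-\sigma(B)$. Let $Y'$ be the subgraph of $Y$ induced by these paths together with $\phi(C)$. It is connected, and $w$ is adjacent to all but at most $16$ of its other vertices. The positions occupied by $Y'$ contain $C$ and avoid $B$, so they form a core. Lemma~\ref{lem:wilson}, with $k=16$, shows that $P$ is free.

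In the complete case, transpositions now generate all rearrangements of $P_0$. In the bipartite case, fix two positions of $P_0$ in the same side. For an extension $\sigma$ of $\phi$, let $\hat\sigma\in\mathcal A$ be obtained by exchanging the occupants of these two positions if that is needed to reach our class. If $\sigma$ and $\tau$ differ by a transposition in $P_0$, then $\hat\sigma$ and $\hat\tau$ agree outside four positions of $P_0$, so they lie in the same component. Hence $P_0$ is free in this case too.

\medskip\noindent
\textbf{Step 2: $V\setminus C$ is free.} Suppose that $P\supseteq P_0$ is free and that $B'=V\setminus(C\cup P)\subseteq B$ is nonempty. Let $A$ be the largest intersection of $B'$ with a side. By \eqref{eq:expand}, $|\Gamma_X(A)|>22|A|$, while $\Gamma_X(A)$ has at most $20|A|$ elements in $C$ and at most $2|A|$ in $B'$. So some $x\in B'$ has a neighbor $z\in P$. We show that $P\cup\{x\}$ is free; induction then completes the step.

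Fix the occupants of all positions outside $P\cup\{x\}$. By the first paragraph, the remaining people induce a connected subgraph of $Y$. For each remaining person $y$, the members of $\mathcal A$ with these fixed occupants and with $y$ on $x$ lie in one component, because $P$ is free. If $y'$ is a remaining friend of $y$, then one of these members has $y'$ on $z$, and a swap puts $y'$ on $x$. So the component does not depend on $y$.

\medskip\noindent
\textbf{Step 3: Changing the core.} Let $\sigma_1,\sigma_2$ be fluid arrangements in our class, with cores $C_1,C_2$ and people $w_1,w_2$. Choose a $1.1$-large set $U$, disjoint from $C_1\cup C_2$, with $|U|\le0.8n$. By Lemma~\ref{lem:core}(b), it contains a core $C_3$ of size at most $0.8nq$. Any person $w_3\notin\Gamma_Y[w_1]\cup\Gamma_Y[w_2]$ has $(1+o(1))nq$ friends outside this union. Let $\phi_3$ fill $C_3$ with $w_3$ and some of these friends. For $i=1,2$, our class contains an arrangement $\tau_i$ extending both $\sigma_i|_{C_i}$ and $\phi_3$. Step 2, applied to $C_1$, $C_3$ and $C_2$ in turn, connects $\sigma_1$ to $\tau_1$, then to $\tau_2$, and then to $\sigma_2$.
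\end{proof}

\subsection{Ruling out stuck arrangements}

The next estimate compares being stuck with being isolated. The main term in Finner's inequality will be exactly the probability of isolation, so only the error term survives.

\begin{lemma}\label{lem:stuck}
Let $\sigma$ be balanced. Put $\kappa=1.9$ if $\sigma$ is central, and $\kappa=1.1$ otherwise. Then
\[
\Pb(X\text{ is typical and $\sigma$ is stuck})\le5n^{1-0.97\kappa}\,\Pb(\iso\sigma)+e^{-n^{3/2}}.
\]
\end{lemma}
\begin{proof}
Fix a typical $X$, with maximum degree $\Delta$, and let $H=\sigma(X)\cap K$. The friendly swaps from $\sigma$ correspond to the edges of $Y\cap H$. For a person $w$, write $x_w=\sigma^{-1}(w)$, and let $U_w$ be the set of positions occupied by the side opposite to $w$. There are at most two different sets $U_w$, and they are $\kappa$-large. Let $j=\max_w|I(U_w)|$.

Let $F_w$ be the event that no core occupied entirely by friends of $w$ contains a neighbor of $x_w$. This event is decreasing in $Y$ and depends only on the edges at $w$. If $F_w$ fails, then swapping $w$ into such a core gives a fluid arrangement. So a stuck $\sigma$ requires both $F=\bigcap_wF_w$ and $Y\cap H\ne\es$. Note also that $F$ holds whenever $Y\cap H=\es$.

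\medskip\noindent
\textbf{Step 1: One person.} Put $\theta=2q$. Let $\Qb$ be the product measure on $Y$ in which the edges of $H$ have probability $\theta/(1+\theta)$ and the other edges of $K$ have probability $0.99q$. Fix $w$, and let $J$ be the set of neighbors of $x_w$ occupied by friends of $w$. Apply Lemma~\ref{lem:core} with $U=U_w$ and $x=x_w$. Under $\Qb$, the positions of $W$ occupied by friends of $w$ form a random set $S$ as in that lemma, and $S$ is independent of $J$.

If the conclusion of Lemma~\ref{lem:core}(b) holds and $z\in J\setminus(I\cup D)$, then $(S\setminus D)\cup\{z\}$ is a core, and $F_w$ fails. Therefore $\Qb(F_w\mid J)\le n^{-0.98\kappa}+n^{-11}$ if $J\not\subseteq I$, and $\Qb(F_w\mid J)\le n^{-11}$ if $|J\setminus I|>400$. We have $\theta\Delta\le(8+o(1))\log n$. Summing over the possible sets $J$ gives
\begin{align*}
\sum_J\theta^{|J|}\Qb(F_w\mid J)&\le(1+\theta)^{|\Gamma_X(x_w)\cap I|}\Big(1+2n^{-0.98\kappa}\sum_{i=1}^{400}(\theta\Delta)^i+(1+\theta)^\Delta n^{-11}\Big)\\
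&\le(1+\theta)^{|\Gamma_X(x_w)\cap I|}\big(1+n^{-0.97\kappa}\big).
\end{align*}
The left side equals $(1+\theta)^{\deg_H(w)}\Qb(F_w)$.

\medskip\noindent
\textbf{Step 2: All people.} Each edge of $Y$ affects at most two of the events $F_w$. By \ref{T:finner} and $\sum_w\deg_H(w)=2|H|$,
\[
\sum_{G\subseteq H}\theta^{|G|}\Qb(F\mid Y\cap H=G)=(1+\theta)^{|H|}\Qb(F)\le\prod_w\Big((1+\theta)^{\deg_H(w)}\Qb(F_w)\Big)^{1/2}\le(1+\theta)^{\Delta j}\big(1+n^{-0.97\kappa}\big)^n.
\]
The term $G=\es$ equals $1$. Hence the sum $\Psi$ of the other terms satisfies
\begin{equation}\label{eq:Psi}
\Psi\le2n^{1-0.97\kappa}\ \text{ if }j=0,\qquad\Psi\le2n^{9j}\ \text{ if }j\ge1.
\end{equation}

\medskip\noindent
\textbf{Step 3: Returning to $m_2$ edges.} We keep $X$ fixed. For $G\subseteq H$,
\[
\frac{\Pb(Y\cap H=G)}{\Pb(Y\cap H=\es)}\le\Big(\frac{m_2}{N-|H|-m_2}\Big)^{|G|}\le\theta^{|G|}.
\]
If $|G|\le m_2/200$, then given $Y\cap H=G$, the set $Y\setminus H$ is uniform among the subsets of $K\setminus H$ of a given size, which is at least $0.995m_2$. Under $\Qb$, the set $Y\setminus H$ is smaller than this with probability at least $1/2$. Since $F$ is decreasing, $\Pb(F\mid Y\cap H=G)\le2\Qb(F\mid Y\cap H=G)$. Also, with $k=\lceil m_2/200\rceil\ge n^{3/2}$ and $|H|\le m_2$, the probability that $|Y\cap H|\ge k$ is at most $\binom{|H|}{k}q^k\le(200eq)^k\le e^{-n^{3/2}}$. Altogether,
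\[
\Pb(\sigma\text{ is stuck}\mid X)\le2\Psi\,\Pb(\iso\sigma\mid X)+e^{-n^{3/2}}.
\]

Finally, we average over typical $X$. The first term becomes $2\Pb(\iso\sigma)\,\Eb[\Psi\mathbf 1_{X\text{ typical}}\mid\iso\sigma]$. By Lemmas~\ref{lem:planted} and~\ref{lem:irregular}, $\Pb(j\ge i\mid\iso\sigma)\le2n^2e^{-cinp}$ for $1\le i\le nq/200$. So \eqref{eq:Psi} bounds the conditional expectation by
\[
2n^{1-0.97\kappa}+\sum_{i\ge1}4n^{9i+2}e^{-cinp}\le2.5\,n^{1-0.97\kappa},
\]
since $np\ge(\log n)^4$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
With high probability, $X$ and $Y$ are typical. We sum Lemma~\ref{lem:stuck} over $\sigma$, using \eqref{eq:total} and $\mu\le n^{0.1}$. The probability that $X$ is typical and some balanced arrangement is stuck is at most
\[
O(n^{-0.8}\sqrt n\,\mu)+O(e^{-cn}\mu)+v!\,e^{-n^{3/2}}=o(1).
\]

Unbalanced arrangements occur only in the bipartite case. If $a=a(\sigma)>0.72n$, consider the $a^2$ edges $xz$ of $K$ with $x,\sigma(x)\in V_+$ and $z,\sigma(z)\in V_-$. A friendly swap across any of them decreases $a$ by one. By Lemma~\ref{lem:first}, the probability that there is no such swap is at most $\exp(-(1+o(1))pq(0.72n)^2)\le n^{-2.07n}$, whereas $(2n)!=n^{(2+o(1))n}$. The case $a<0.28n$ is symmetric. So with high probability, every unbalanced arrangement is joined by a path to a balanced one, which is then not isolated.

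Thus, with high probability, every non-isolated arrangement lies in the component of a fluid one, and Lemma~\ref{lem:fluid} gives (i). By \eqref{eq:total}, with high probability every isolated arrangement is central. By Lemma~\ref{lem:close} with $j=2$, the expected number of pairs of isolated arrangements that differ by a transposition, the first being central, is $O(\sqrt n\,\mu\cdot n^2\cdot n^{-3.6})=o(1)$. This gives (ii).
\end{proof}

\section{Further research directions}\label{sec:further}

\noindent
Some restriction on the densities in Theorem~\ref{thm:threshold} is needed for its formula to hold. When $q$ is a constant, the first moment involves $\log\frac1{1-q}$ in place of $q$. When $p$ is close to $\log n/n$, the graph $X$ may itself be disconnected. We do not know whether any other obstruction appears.

\begin{question}
Start the process of Theorem~\ref{thm:hitting} from two empty subgraphs of $K_n$. Is it true for every schedule that, with high probability, $\FS(X_t,Y_t)$ is connected as soon as $X_t$ and $Y_t$ are connected and admit no packing?
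\end{question}

\noindent
The window in Theorem~\ref{thm:window} is caused by the fluctuations of the edge counts. When these are fixed, one can ask for a finer description.

\begin{question}
In the regime \eqref{eq:crit}, suppose that the expected number of isolated arrangements tends to a positive constant. Is their number asymptotically Poisson?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADK} N. Alon, C. Defant, and N. Kravitz, Typical and extremal aspects of friends-and-strangers graphs, \emph{J. Combin. Theory Ser. B} \textbf{158} (2023), 3--42.

\bibitem{BCGM} B. Baldissera, G. Dias do Couto, S. Griffiths, and L. Moreira, The connectivity threshold for friends and strangers graphs, arXiv:2611.05254.

\bibitem{BJS} B. Bollob\'as, S. Janson, and A. Scott, Packing random graphs and hypergraphs, \emph{Random Structures Algorithms} \textbf{51} (2017), 3--13.

\bibitem{DK} C. Defant and N. Kravitz, Friends and strangers walking on graphs, \emph{Comb. Theory} \textbf{1} (2021).

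\bibitem{F} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} \textbf{20} (1992), 1893--1901.

\bibitem{Ka} J. Kahn, An entropy approach to the hard-core model on bipartite graphs, \emph{Combin. Probab. Comput.} \textbf{10} (2001), 219--237.

\bibitem{KP} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} \textbf{103} (1986), 491--498.

\bibitem{Kr} N. Krishnan, Tight probabilistic aspects of friends-and-strangers graphs, arXiv:2611.27207.

\bibitem{KL} N. Krishnan and R. Li, Vertex connectivity of friends-and-strangers graphs, arXiv:2410.21334.

\bibitem{Ma} B. Maurey, Construction de suites sym\'etriques, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{288} (1979), A679--A681.

\bibitem{M} A. Milojevi\'c, Connectivity of old and new models of friends-and-strangers graphs, \emph{Adv. in Appl. Math.} \textbf{155} (2024); arXiv:2210.03864.

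\bibitem{WC} L. Wang and Y. Chen, Connectivity of friends-and-strangers graphs on random pairs, \emph{Discrete Math.} \textbf{346} (2023); arXiv:2208.00801.

\bibitem{W} R. M. Wilson, Graph puzzles, homotopy, and the alternating group, \emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 86--96.

\bibitem{WXY} Y. Wu, J. Xu, and S. H. Yu, Testing correlation of unlabeled random graphs, \emph{Ann. Appl. Probab.} \textbf{33} (2023); arXiv:2008.10097.

\bibitem{ZYLZ} X. Zhao, L. You, J. Lin, and X. Zhang, The connectedness of friends-and-strangers graphs about graph parameters and others, arXiv:2504.00373.

\end{thebibliography}

\end{document}
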